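\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathsf{1}}
\newcommand{\e}{\mathrm{e}}
\begin{document}

\title{Critical Galton-Watson processes:\\ The expected maximum of total progenies\\ for arbitrary offspring laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_m(j)$ be the largest number of individuals in $j$ consecutive generations among the first $m$ generations of a critical Galton-Watson process. We prove that $\E M_m(j)=j\log(m/j)+O(j)$ for every non-degenerate offspring law, uniformly in $1\le j\le m$. No moment or regularity condition is needed, and a version with an absolute constant holds for all laws and all initial populations. For branching of index $1+\alpha$, $\alpha\in[0,1]$, we obtain the second term of the expansion. For a generic offspring law, however, the remainder divided by $j$ fails to converge in any prescribed regime $j/m\to\eta<1$.
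\end{abstract}

{\small\tableofcontents}

\section{Introduction and statement of results}

Consider a Galton-Watson process $Z=\{Z_n:\,n\ge0\}$ with offspring variable $\xi$ and generating function $f(s):=\E s^\xi$. Throughout, $Z$ is \emph{critical}, by which we mean
\[
\E\xi=1\quad\text{and}\quad p:=\P(\xi=0)>0 .
\]
The symbols $\P_x,\E_x$ refer to $Z_0=x$, and we drop the index if $x=1$. The process is said to have \emph{index} $1+\alpha$, where $0\le\alpha\le1$, if
\begin{equation}\label{RV}
f(s)=s+(1-s)^{1+\alpha}L(1-s)
\end{equation}
with $L$ slowly varying at zero. This condition is in force only where we say so. For integers $j\ge1$ and $j\le m\le\infty$, put
\[
S_k(j):=\sum_{l=k}^{k+j-1}Z_l,\qquad M_m(j):=\max_{0\le k\le m-j}S_k(j),
\]
and abbreviate $M_m:=M_m(1)$ and $M:=M_\infty(1)$. Our \emph{aim} is to determine $\E M_m(j)$ with no assumption beyond criticality.

For the widest window, $\E M_m(m)=m$. The narrowest one has been studied by many authors. Athreya \cite{At} proved
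\begin{equation}\label{classic}
\E M_m\sim\log m\quad\text{as }m\uparrow\infty
\end{equation}
when $\xi$ has finite variance. Borovkov and Vatutin \cite{BV} extended this to (\ref{RV}) with $\alpha>0$, and Vatutin and Topchii \cite{VT} relaxed the assumptions further. Bondarenko and Topchii \cite{BT} showed that $\E\xi\log^\beta(1+\xi)<\infty$ with $\beta>2$ confines the limit points of $\E M_m/\log m$ to $[\frac{\beta}{\beta+1},\frac{\beta}{\beta-2}]$. This yields (\ref{classic}) when all these logarithmic moments are finite.

General windows were treated by Fleischmann, Vatutin, and Wachtel \cite[Theorem~1]{FVW}. Under (\ref{RV}) with $\alpha>0$, they proved that, as $m\uparrow\infty$,
\begin{align}
\E M_m(j_m)&\sim j_m\log(m/j_m)&&\text{if }j_m/m\to0,\label{FVWa}\\
\E M_m(j_m)&\sim j_m\,\varphi_\alpha(\eta)&&\text{if }j_m/m\to\eta\in(0,1].\label{FVWb}
\end{align}
Here $\varphi_\alpha$ depends only on $\alpha$, and $\varphi_\alpha(\eta)\sim\log(1/\eta)$ as $\eta\downarrow0$.

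The right-hand sides of (\ref{classic}) and (\ref{FVWa}) do not involve the offspring law. So one may ask whether they need any hypothesis, and how large the error is. To answer this, let $\zeta,\zeta_1,\zeta_2,\dots$ be independent with $\P(\zeta=k)=\P(\xi>k)$, $k\ge0$, and introduce the renewal function
\[
W(a):=\sum_{n=0}^\infty\P(\zeta_1+\dots+\zeta_n<a),\qquad a\in\mathbb R .
\]
Note that $W(1)=1/p$. The following is our \emph{main result}.

\begin{theorem}[\textbf{Universal estimate}]\label{T1}
There is an absolute constant $C$ such that, for every critical offspring law and all integers $x\ge1$ and $1\le j\le m$,
\begin{equation}\label{main}
\Big|\,\E_xM_m(j)-xj\log\frac{W(x)+m}{W(x)+j}\,\Big|\le C\,xj .
\end{equation}
One may take $C=210$. In particular,
\[
\Big|\,\E M_m(j)-j\log\frac mj\,\Big|\le j\Big(C+\log\Big(1+\frac1{pj}\Big)\Big),
\]
so that \emph{(\ref{classic})} and \emph{(\ref{FVWa})} hold for every critical offspring law.
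\end{theorem}

We have not tried to optimize $C$. The order of the error is attained, for instance at $j=m$. To the best of our knowledge, the theorem is new even for $x=j=1$.

Under (\ref{RV}) the remainder can be identified. We will see that
\begin{equation}\label{KD}
K:=\lim_{a\uparrow\infty}\big(\E(M\wedge a)-\log W(a)\big),\qquad
D(j):=\E\big(M-M_\infty(j)/j\big)
\end{equation}
exist and are finite for every critical law, where $a$ runs through the integers.

\begin{theorem}[\textbf{Second term}]\label{T2}
Assume \emph{(\ref{RV})} with $0\le\alpha\le1$. There are finite constants $\gamma_\alpha$ and $\kappa_\alpha$, depending only on $\alpha$, such that the following holds as $m\uparrow\infty$.
\begin{enumerate}
\item[\textbf{(a)}] For fixed $j\ge1$,
\[
\E M_m(j)=j\big(\log m+K+\gamma_\alpha-D(j)\big)+o(1).
\]
\item[\textbf{(b)}] If $j_m\to\infty$ and $j_m/m\to0$, then
\[
\E M_m(j_m)=j_m\big(\log(m/j_m)+\kappa_\alpha+o(1)\big).
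\]
Moreover, $\varphi_\alpha(\eta)=\log(1/\eta)+\kappa_\alpha+O(\eta^{1/4})$ as $\eta\downarrow0$.
\item[\textbf{(c)}] For $\alpha=0$, relation \emph{(\ref{FVWb})} holds with
$\varphi_0(\eta):=1+\log(1/\eta)$. Furthermore, $\kappa_0=1$, and $\gamma_0$ is Euler's constant.
\end{enumerate}
\end{theorem}

It is now tempting to expect that (\ref{FVWb}) and the existence of a second term also extend to all laws. This is false in every regime except the trivial one, $\eta=1$. Let $\mathcal C$ be the set of critical offspring laws with the total variation topology. It is a Baire space (see Subsection~\ref{SS.T3}).

\begin{theorem}[\textbf{No second term in general}]\label{T3}
Let $1\le j_m\le m$ satisfy $j_m/m\to\eta\in[0,1)$. The laws for which the bounded sequence
\[
j_m^{-1}\,\E M_m(j_m)-\log(m/j_m)
\]
converges form a meagre subset of $\mathcal C$. In particular, it fails to converge for a dense set of laws.
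\end{theorem}

Two finer questions are left open. We do not characterize the laws for which convergence holds. Also, for $\alpha>0$ we obtain $\gamma_\alpha$ and $\kappa_\alpha$ as limits, not in closed form.

The proof of (\ref{FVWa}) in \cite{FVW} rests on tail asymptotics for $M_\infty(j)$, which are not available in our generality. We work with integrated tails instead. As in \cite{Li,Pa,BV,VT}, we compare $Z$ with a left-continuous random walk. The integrated tail of the maximum of this walk is essentially $\log W$. On the other hand, a population of size $a$ persists for about $W(a)$ generations. Thus the relevant levels are those with $j\le W(a)\le m$, and they contribute $\log(m/j)$ however irregular $W$ is.

Subsections~\ref{SS.W} and \ref{SS.gen} make this precise and contain all that is needed for Theorem~\ref{T1}. Subsections~\ref{SS.sep} and \ref{SS.RV} prepare for the other two theorems. The proofs are completed in Section~\ref{S.proofs}.

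\section{Auxiliary tools}

\subsection{The renewal function and the embedded random walk}\label{SS.W}

The letter $c$ stands for an absolute constant whose value may vary. The iterates of $f$ are denoted by $f_n$. Suppressing the window width, we write
\[
U_m:=M_m(j)/j\ \le\ M_m .
\]
We also put
\[
G(v):=\frac{f(1-v)-(1-v)}{v}=1-\E(1-v)^\zeta,\qquad0<v\le1 .
\]
This function is increasing and concave, with $G(0+)=0$ and $G(1)=p<1$. For $v_k:=1-f_k(1-v_0)$ we have
\begin{equation}\label{rec}
v_{k+1}=v_k\big(1-G(v_k)\big).
\end{equation}

As a renewal function, $W$ is finite, non-decreasing, unbounded, and subadditive on $[0,\infty)$. It vanishes on $(-\infty,0]$ and satisfies $W(a)=W(\lceil a\rceil)$ and
\begin{equation}\label{Wgf}
\sum_{a=0}^\infty W(a+1)s^a=\frac1{(1-s)G(1-s)}=\frac1{f(s)-s}\,.
\end{equation}
Given the initial size $x$ and $t>0$, let $a_t$ be the least integer $a\ge x$ with $W(a)\ge t$. By subadditivity,
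\begin{equation}\label{at}
t\vee W(x)\le W(a_t)\le t+W(x).
\end{equation}
The first lemma is a classical renewal estimate, see Erickson \cite{Er}.

\begin{lemma}[\textbf{Size of $W$}]\label{L.W}
For integers $a\ge1$,
\[
a\le W(a)\,\E(\zeta\wedge a)\le2a\quad\text{and}\quad\tfrac12\le W(a)\,G(1/a)\le2 .
\]
\end{lemma}

\begin{proof}
$W(a)$ is the mean of the first $n$ with $\sum_{i\le n}(\zeta_i\wedge a)\ge a$. At this time the sum lies in $[a,2a]$, so Wald's identity gives the first claim. The second one then follows from
\begin{equation}\label{elem}
\frac{k\wedge a}{2a}\le1-\Big(1-\frac1a\Big)^k\le\frac{k\wedge a}{a},\qquad k=0,1,\dots
\end{equation}
\end{proof}

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and $R_i:=x+\sum_{l\le i}(\xi_l-1)$. We realize the branching process in the usual way, by means of the stopping times
\[
\tau_0:=0,\qquad\tau_{n+1}:=\tau_n+R_{\tau_n},\qquad\text{as}\quad Z_n:=R_{\tau_n}.
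\]
Then $\tau_\infty:=\lim\tau_n$ is the first zero of $R$. Put
\[
R^*:=\max_{i\le\tau_\infty}R_i,\qquad R^*_{\le n}:=\max_{i\le\tau_n}R_i,\qquad
R^*_{\ge n}:=\max_{\tau_n\le i\le\tau_\infty}R_i .
\]
We need the well-known exit formula (cf.\ \cite{Pa} or \cite[Section~4]{AV}) and Doob's bound:
\begin{equation}\label{exit}
\P_x(R^*\ge a)=1-\frac{W(a-x)}{W(a)}\le\frac xa,\qquad a>0 .
\end{equation}
Indeed, (\ref{Wgf}) gives $\E W(b+1-\xi)=W(b)$ for integers $b\ge1$. So for integers $a>x$, the process $W(a-R_i)$ is a bounded martingale until $R$ leaves $(0,a)$, and optional stopping applies.

\begin{lemma}[\textbf{Integrated tail}]\label{L.int}
For real $x\le A\le B$,
\[
\Big|\frac1x\int_A^B\P_x(R^*\ge a)\,da-\log\frac{W(B)}{W(A)}\Big|
\le\min\Big(\log2,\ \frac{2W(x)}{W(A)}\Big).
\]
\end{lemma}

\begin{proof}
Let $V(a):=x^{-1}\int_0^xW(a-y)\,dy$ for $a\ge x$. By (\ref{exit}), $\P_x(R^*\ge a)=xV'(a)/W(a)$ almost everywhere. For $0\le y\le x$, subadditivity and monotonicity give
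\[
W(a)\le W(a-y)+W(x),\qquad W(a)\le W(a-y)+W(a-x+y).
\]
Averaging over $y$, we find $V\le W\le\min(V+W(x),\,2V)$. Hence $V'/W$ lies between the logarithmic derivatives of $V+W(x)$ and of $V$. Consequently,
\[
\log\frac{W(B)}{W(A)+W(x)}\le\int_A^B\frac{V'(a)}{W(a)}\,da
\le\log\frac{W(B)}{\max\big(W(A)-W(x),\,W(A)/2\big)}\,.
\]
Since $W(x)\le W(A)$, the claim follows.
\end{proof}

\subsection{Estimates for general critical processes}\label{SS.gen}

The next two lemmas express that levels below $a$ matter for at most about $W(a)$ generations.

\begin{lemma}[\textbf{Small generations}]\label{L.small}
For integers $a,n\ge1$ and real $t>0$,
\begin{gather}
\sum_{k=0}^\infty\E_x\{Z_k;\,Z_k\le a\}\le2\e\,xW(a),\label{green}\\
\E_x(Z_n\wedge a)\le\frac{4xW(a)}n,\qquad
\E_x\{Z_n;\,W(Z_n)\le t\}\le\frac{4xt}n\,.\label{small}
\end{gather}
\end{lemma}

\begin{proof}
Put $s:=1-1/a$. The difference $f(s)^z-s^z$ is non-negative. For $1\le z\le a$ it is at least $zs^{z-1}(f(s)-s)\ge zG(1/a)/(\e a)$. Therefore
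\[
\frac{G(1/a)}{\e a}\sum_k\E_x\{Z_k;\,Z_k\le a\}
\le\sum_k\big(\E_xs^{Z_{k+1}}-\E_xs^{Z_k}\big)\le1-s^x\le\frac xa,
\]
and Lemma~\ref{L.W} gives (\ref{green}).

Next take $v_0=1/a$ in (\ref{rec}). By concavity of $G$,
\[
1/v_{k+1}-1/v_k\ge G(v_k)/v_k\ge aG(1/a).
\]
Hence $av_n\le2W(a)/n$. By (\ref{elem}), $\E_x(Z_n\wedge a)\le2a(1-(1-v_n)^x)\le2axv_n$, which is the first bound in (\ref{small}). For the second one, apply it to the largest integer $a$ with $W(a)\le t$. If $t<W(1)$, the expectation vanishes.
\end{proof}

\begin{lemma}[\textbf{Late generations}]\label{L.late}
For integers $B,n\ge1$,
\[
\E_x(R^*_{\ge n}\wedge B)\le12\,xW(B)/n .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L.int}, $\E_z(R^*\wedge B)\le z+z\log(2W(B)/W(z))$ for $1\le z\le B$. So, by the Markov property at $\tau_n$,
\[
\E_x(R^*_{\ge n}\wedge B)\le\E_x(Z_n\wedge B)+\int_0^{2W(B)}\E_x\{Z_n;\,W(Z_n)\le t\}\,\frac{dt}t\,.
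\]
Now use (\ref{small}).
\end{proof}

Conversely, a high level, once reached, is nearly maintained throughout a window. This idea is taken from the proof of \cite[Theorem~2(c)]{FVW}. We need a version free of moment conditions.

\begin{lemma}[\textbf{Lower deviations}]\label{L.dev}
Let $a\ge1$ be an integer and $h(y):=((a-y)^+)^2$. Then
\begin{equation}\label{dev}
\E_zh(Z_n)\le h(z)+\frac{4na^2}{W(a)},\qquad z,n\ge0 .
\end{equation}
Moreover, for real $b>0$, $0<\delta\le1$, and $j\le m\le\infty$,
\begin{equation}\label{dev2}
\P_x\big(U_m<b,\ R^*_{\le m-j}\ge(1+\delta)b\big)\le\frac{16j}{\delta^2\,W(b)}\,\P_x(R^*\ge b).
\end{equation}
\end{lemma}

\begin{proof}
The variable $\theta:=(\xi\wedge a)-1$ satisfies
\[
\E\theta=-\P(\zeta\ge a),\qquad\E\theta^2=2\E\{\zeta;\,\zeta<a\}+\P(\zeta\ge a).
\]
For $y\ge1$ we have $h(y+\xi-1)\le h(y+\theta)\le h(y)+h'(y)\theta+\theta^2$ and $|h'(y)|\le2(a-1)$. Thus, by Lemma~\ref{L.W},
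\begin{equation}\label{step}
\E h(y+\xi-1)\le h(y)+2\E(\zeta\wedge a)\le h(y)+4a/W(a).
\end{equation}
If $z\le a$, then $Z_1$ arises from $z$ steps of the walk, each made from a positive state. This gives (\ref{dev}) for $n=1$ and $z\le a$. If $z>a$, then $\E_zh(Z_1)\le\E_ah(Z_1)$ by monotonicity, so the bound persists. Iteration proves (\ref{dev}).

Now take $a:=\lceil(1+\delta)b\rceil$. On $\{R^*\ge a\}$, let $\sigma$ be the first $i$ with $R_i\ge a$, and let $\varrho$ be the first $n$ with $\tau_n\ge\sigma$. If $\varrho\ge1$, then $\tau_{\varrho-1}<\sigma$, whence $R_{\tau_{\varrho-1}}<a$. In any case, $\tau_\varrho$ is determined by the walk up to time $\sigma$, and $0\le\tau_\varrho-\sigma<a$. Apply (\ref{step}) between $\sigma$ and $\tau_\varrho$, and (\ref{dev}) afterwards. As $h(R_\sigma)=0$, we get
\[
\E_x\{h(Z_{\varrho+l});\,R^*\ge a\}\le\frac{4ja^2}{W(a)}\,\P_x(R^*\ge a),\qquad0\le l<j .
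\]
By convexity, the same bound holds for $h(S_\varrho(j)/j)$. On the event in (\ref{dev2}) we have $\varrho\le m-j$. There, $S_\varrho(j)/j<b\le a/(1+\delta)$, and so $h(S_\varrho(j)/j)\ge(\delta a/2)^2$. Markov's inequality finishes the proof.
\end{proof}

\begin{proposition}[\textbf{Windows versus walk}]\label{P.comp}
Let $j\le m\le\infty$, and let $A\ge x$ be an integer with $W(A)\ge j$. Then
\[
\int_A^\infty\P_x\big(U_m<a\le R^*_{\le m-j}\big)\,da\le160\,x\Big(\frac j{W(A)}\Big)^{1/3}.
\]
\end{proposition}

\begin{proof}
Put $A_0:=A$ and $A_i:=a_{2^iW(A)}$ for $i\ge1$. By (\ref{at}), $2^i\le W(A_i)/W(A)\le2^i+1$. Hence Lemma~\ref{L.int} gives
\[
I_i:=\int_{A_i}^{A_{i+1}}\P_x(R^*\ge a)\,da\le x\log6 .
\]
Let $\delta_i:=(j/W(A_i))^{1/3}\le1$. For $a\in[A_i,A_{i+1}]$, split the event according to whether $R^*_{\le m-j}\ge(1+\delta_i)a$ or not. By (\ref{dev2}), the first case contributes at most $16\delta_iI_i$.

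For the second case, note that the set of $a\in[A_i,A_{i+1}]$ with $a\le y<(1+\delta_i)a$ has length at most $\delta_i(y\wedge A_{i+1})\1_{\{y\ge A_i\}}$. Take $y=R^*_{\le m-j}\le R^*$. By (\ref{exit}), this case contributes at most
\[
\delta_i\big(A_i\,\P_x(R^*\ge A_i)+I_i\big)\le\delta_i(x+I_i).
\]
It remains to sum over $i$, using $\delta_i\le2^{-i/3}\delta_0$ and $(17\log6+1)/(1-2^{-1/3})<160$.
\end{proof}

\subsection{Separating the horizon from the window width}\label{SS.sep}

In this subsection and the next one, $x=1$. For the moment the offspring law is still arbitrary.

\begin{lemma}[\textbf{The constant $K$}]\label{L.K}
The limit $K$ in \emph{(\ref{KD})} exists and is finite. For $0<r<\infty$,
\[
\limsup_{m\uparrow\infty}\big|\,\E M_m-\log(m/r)-K-\E(M_m-a_{m/r})^+\big|\le12/r .
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{L.int}, and Proposition~\ref{P.comp} with $j=1$ and $m=\infty$. For integers $1\le A\le B$ they give
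\[
\Big|\E(M\wedge B)-\E(M\wedge A)-\log\frac{W(B)}{W(A)}\Big|\le\frac{2W(1)}{W(A)}+\frac{160}{W(A)^{1/3}}\,.
\]
So $K$ exists by Cauchy's criterion. Now let $B:=a_{m/r}$, so that $W(B)\sim m/r$. Write $M_m=M_m\wedge B+(M_m-B)^+$. Since $0\le M\wedge B-M_m\wedge B\le R^*_{\ge m}\wedge B$, Lemma~\ref{L.late} yields the second claim.
\end{proof}

\begin{proposition}[\textbf{Separation}]\label{P.sep}
$D(j)$ is finite, and for $m\ge2(j+1/p)$,
\[
\big|\,\E U_m-\E M_m+D(j)\big|\le c\,\Big(\frac{j+1/p}m\Big)^{1/4}.
\]
\end{proposition}

\begin{proof}
Let $\varepsilon:=((j+1/p)/m)^{1/4}$ and $B:=a_{\varepsilon m}$. Then $W(B)\le2\varepsilon m$ and $j/W(B)\le\varepsilon^3\le1$. We compare $M_m-U_m$ with $M-U_\infty$ by splitting each of the four variables as $y=y\wedge B+(y-B)^+$.

Both $M\wedge B-M_m\wedge B$ and $U_\infty\wedge B-U_m\wedge B$ lie between $0$ and $R^*_{\ge m-j}\wedge B$. By Lemma~\ref{L.late}, their means are at most $c\varepsilon$. By Proposition~\ref{P.comp}, so is the mean of $(M-B)^+-(U_\infty-B)^+\ge0$. This also shows that $D(j)<\infty$. Finally,
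\[
0\le(M_m-B)^+-(U_m-B)^+\le\int_B^\infty\1_{\{U_{m+j}<a\le R^*_{\le m}\}}\,da+(U_{m+j}-U_m).
\]
The integral again has mean at most $c\varepsilon$, and
\[
U_{m+j}-U_m\le\frac1j\sum_{k=m-j}^{m-1}(Z_{k+j}-Z_k)^+ .
\]
By criticality and (\ref{dev}) with $a=z$, we have $\E_z(Z_j-z)^+=\E_z(z-Z_j)^+\le2z\sqrt{j/W(z)}$ for $z\ge1$. Hence, by (\ref{small}),
\begin{align*}
\E(Z_{k+j}-Z_k)^+&\le\int_0^\infty\E\{Z_k;\,W(Z_k)\le4j/u^2\}\,du\\
&\le\int_0^\infty\Big(1\wedge\frac{16j}{ku^2}\Big)du=8\sqrt{j/k}\,.
\end{align*}
For $k\ge m/2$ this is at most $c\varepsilon$.
\end{proof}

\subsection{Processes of index $1+\alpha$}\label{SS.RV}

Here we assume (\ref{RV}), that is, $G(v)=v^\alpha L(v)$. By (\ref{Wgf}) and the Tauberian theorem for power series \cite[Section~XIII.5]{Fe},
\begin{equation}\label{Wrv}
W(a)\sim\frac1{\Gamma(1+\alpha)\,G(1/a)}\quad\text{as }a\uparrow\infty .
\end{equation}
The same theorem, applied to $\sum_k\P(\zeta>k)s^k=G(1-s)/(1-s)$, shows that (\ref{RV}) holds with $\alpha=0$ if and only if $\P(\zeta\ge a)$ is slowly varying. In that case
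\begin{equation}\label{tail0}
\P(\zeta\ge a)\sim1/W(a).
\end{equation}

We begin with $\alpha=0$. Limit theorems with a slowly varying normalization were obtained in this case by Nagaev and Wachtel \cite{NW}. Part (b) of the next lemma is a size-biased statement of the same kind. Let $\widehat\P_k$ denote the probability measure $\E\{Z_k;\,\cdot\,\}$.

\begin{lemma}[\textbf{Exponential decay at a random rate}]\label{L.zero}
Let $\alpha=0$ and $m\uparrow\infty$.
\begin{enumerate}
\item[\textbf{(a)}] If $z=z_m$ satisfies $m/W(z)\to s\in(0,\infty)$, then $\max_{k\le m}|Z_k/z-\e^{-sk/m}|\to0$ in $\P_z$-probability.
\item[\textbf{(b)}] If $k=k_m\le m$ satisfies $k/m\to t>0$, then the law of $m/W(Z_k)$ under $\widehat\P_k$ converges weakly to $t\e^{-ts}\,ds$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} Fix $\lambda>0$ and take $v_0=\lambda/z$ in (\ref{rec}). By (\ref{Wrv}), $mG(v_0)\to s$. So for large $m$ and all $k\le m$, we have $v_0\ge v_k\ge v_0(1-G(v_0))^m\ge\e^{-2s}v_0$. By slow variation, $mG(v_k)\to s$ uniformly in $k\le m$. Therefore
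\begin{equation}\label{vk}
zv_k=\lambda\e^{-sk/m}+o(1)\quad\text{uniformly in }k\le m .
\end{equation}
In particular, $\E_z(1-\lambda/z)^{Z_m}\to\exp(-\lambda\e^{-s})$ for all $\lambda$, so that $Z_m/z\to\e^{-s}$ in probability.

Now let $\lambda=1$. The bounded martingale $(1-v_{m-k})^{Z_k}$, $0\le k\le m$, has a terminal value tending to $\exp(-\e^{-s})$ in probability. By Doob's inequality, it tends to this constant uniformly in $k$. Take logarithms and use (\ref{vk}).

\textbf{(b)} Fix $s>0$ and let $z:=a_{m/s}$. By (\ref{vk}), for each $\lambda>0$,
\[
\widehat\E_k\,\frac{1-(1-\lambda/z)^{Z_k}}{\lambda Z_k/z}=\frac{zv_k}\lambda\to\e^{-st}.
\]
Thus any subsequential limit in law $Y\in[0,\infty]$ of $Z_k/z$ satisfies $\E\frac{1-\e^{-\lambda Y}}{\lambda Y}=\e^{-st}$ for all $\lambda$, the fraction being extended by continuity. Letting $\lambda\uparrow\infty$ and $\lambda\downarrow0$ gives $\P(Y=0)=\P(Y<\infty)=\e^{-st}$. Hence $\widehat\P_k(m/W(Z_k)>s)=\widehat\P_k(Z_k<z)\to\e^{-st}$.
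\end{proof}

For an integer $B\ge0$, put $Y_l:=(Z_l-B)^+$ and
\[
U^B_m:=\max_{0\le k\le m-j}\frac1j\sum_{l=k}^{k+j-1}Y_l,\qquad
\Delta^B_m:=U^B_m-\frac1j\sum_{l=m-j}^{m-1}Y_l\ \ge0 .
\]
So $\Delta^B_m$ measures the drop from the best window to the last one. For every critical law,
\begin{equation}\label{drop}
\E U_m=1+\E\Delta^0_m .
\end{equation}
For $0<r\le\infty$ and $0\le\eta\le1$, define
\[
J(r,\eta):=\int_0^{1-\eta}\!dt\int_0^rt\e^{-ts}\,\frac{1-\e^{-s\eta}}\eta\,ds,
\]
where the fraction means $s$ if $\eta=0$. Clearly,
\begin{equation}\label{J}
J(r,\eta)\le\tfrac14r^2(1-\eta)^2\ \ (r<\infty),\qquad J(\infty,\eta)=\log(1/\eta).
\end{equation}

\begin{lemma}[\textbf{Expected drop}]\label{L.drop}
Let $\alpha=0$. Suppose that either $m/W(B_m)\to r\in(0,\infty)$, or $B_m=0$ and $r=\infty$. Write $B=B_m$.
\begin{enumerate}
\item[\textbf{(a)}] If $l\le m$ and $l/m\to t>0$, then $\E Y_l\to1-\e^{-rt}$.
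\item[\textbf{(b)}] If $j/m\to\eta\in(0,1]$, then $\E\Delta^B_m\to J(r,\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $m/W(z_m)\to s\in(0,\infty)$. Since $W$ is monotone and slowly varying, $B/z_m\to0$ if $s<r$, whereas eventually $z_m<B$ if $s>r$. As $\E Y_l=\widehat\E_l(1-B/Z_l)^+$, part (a) follows from Lemma~\ref{L.zero}(b) and the extended continuous mapping theorem.

For (b), put $d_l:=Y_l-Y_{l+j}$, so that $j\Delta^B_m=\max_{k\le m-j}\sum_{k\le l<m-j}d_l$. Let $\Gamma_l$ be the event that $d_i\ge0$ for all $l\le i<m-j$. The indices $l$ for which $\Gamma_l$ occurs form a terminal segment. Hence
\begin{equation}\label{sand}
\sum_{l<m-j}d_l\1_{\Gamma_l}\ \le\ j\Delta^B_m\ \le\sum_{l<m-j}d_l^+ .
\end{equation}
Both summands lie in $[0,Z_l]$ and depend only on $Z_l,\dots,Z_{m-1}$.

Let $l/m\to t\in(0,1-\eta)$, and condition on $Z_l=z_m$ as above. If $s>r$, both summands eventually vanish. If $s<r$, Lemma~\ref{L.zero}(a) gives
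\[
d_{l+i}/z_m-\e^{-si/m}(1-\e^{-s\eta})\to0
\]
in probability, uniformly in $0\le i<m-j-l$. Then the conditional probability of $\Gamma_l$ tends to one, and both summands, divided by $z_m$, tend to $1-\e^{-s\eta}$ in conditional mean. As in (a), we conclude that $\E d_l\1_{\Gamma_l}$ and $\E d_l^+$ both converge to $\int_0^rt\e^{-ts}(1-\e^{-s\eta})\,ds$. These means are at most one, so (\ref{sand}) and bounded convergence prove (b).
\end{proof}

We will repeatedly use the following consequence of Cauchy's criterion, valid for real $y_m$ and $w(T)$:
\begin{equation}\label{cauchy}
\lim_{T\uparrow\infty}\limsup_{m\uparrow\infty}|y_m-w(T)|=0
\quad\Longrightarrow\quad\lim_{m\uparrow\infty}y_m=\lim_{T\uparrow\infty}w(T)\in\mathbb R .
\end{equation}

\begin{proposition}[\textbf{Excess over a high level}]\label{P.exc}
For $0\le\alpha\le1$ and $0<r<\infty$, the limit
\[
\chi_\alpha(r):=\lim_{m\uparrow\infty}\E(M_m-a_{m/r})^+
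\]
exists, is finite, and depends only on $\alpha$ and $r$. Moreover,
\begin{equation}\label{chi0}
\chi_0(r)=J(r,0)+1-\e^{-r}=\int_0^r\frac{1-\e^{-s}}s\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Put $B:=a_{m/r}$. First let $\alpha=0$. Take $0<\eta<1\wedge r^{-1}$ and $j:=\lceil\eta m\rceil$. Since $(U_{m+j}-B)^+\le U^B_{m+j}$,
\[
U^B_m\le(M_m-B)^+\le U^B_{m+j}+\int_B^\infty\1_{\{U_{m+j}<a\le R^*_{\le m}\}}\,da .
\]
By Proposition~\ref{P.comp}, the integral has mean at most $160(\eta r)^{1/3}+o(1)$. By Lemma~\ref{L.drop},
\[
\E U^B_m\to H(r,\eta):=J(r,\eta)+\frac1\eta\int_{1-\eta}^1(1-\e^{-rt})\,dt,
\]
and likewise $\E U^B_{m+j}\to H\big(r(1+\eta),\frac\eta{1+\eta}\big)$. Letting $\eta\downarrow0$ gives the first equality in (\ref{chi0}). The second one follows from $\int_0^1ts\e^{-ts}dt=(1-\e^{-s})/s-\e^{-s}$.

Now let $\alpha>0$, and put $Q(n):=\P(Z_n>0)$. We use three known facts.
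\begin{enumerate}
\item[(i)] $\alpha nG(Q(n))\to1$, and $Q$ is regularly varying (Slack \cite{Sl}).
\item[(ii)] $\sup_nQ(n)^{\beta-1}\E Z_n^\beta<\infty$ for $1<\beta<1+\alpha$ \cite[Lemma~11]{FVW}.
\item[(iii)] Given $Z_n>0$, the process $t\mapsto Q(n)Z_{\lfloor nt\rfloor}$ converges in law in each Skorokhod space $D[0,t_0]$. The law of the limit $X^*$ depends only on $\alpha$, and after time one $X^*$ is a continuous-state branching process \cite[Proposition~13]{FVW}.
\end{enumerate}
Fix $T>1$ and let $n:=\lfloor m/T\rfloor$. By (i) and (\ref{Wrv}), $W(1/Q(n))\sim n/\Gamma(\alpha)$. Since $W$ varies regularly with index $\alpha$,
\[
BQ(n)\to b:=\big(T\,\Gamma(\alpha)/r\big)^{1/\alpha}.
\]
By (i), (ii), and Doob's inequality, $\E\{(Q(n)M_m)^\beta\,|\,Z_n>0\}$ is bounded in $m$. Also, $X^*$ is almost surely continuous at $T$. Hence (iii) yields
\begin{align*}
\E\{(M_m-B)^+;\,Z_n>0\}&=\E\{(Q(n)M_m-Q(n)B)^+\,|\,Z_n>0\}\\
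&\to\E\Big(\sup_{t\le T}X^*(t)-b\Big)^+<\infty .
\end{align*}
On the other hand, by (\ref{exit}) and the Markov property at the first generation of size at least $a$,
\[
\E\{(M_m-B)^+;\,Z_n=0\}\le\sum_{a>B}\frac{(1-Q(n))^a}a\le\frac1{BQ(n)}\to\frac1b\,.
\]
As $b\to\infty$ for $T\uparrow\infty$, the claim follows from (\ref{cauchy}).
\end{proof}

\section{Proof of the main results}\label{S.proofs}

\subsection{Proof of Theorem~\ref{T1}}

Put $\Lambda:=\log\frac{W(x)+m}{W(x)+j}$ and $A:=a_j$.

\emph{Upper bound.} Let $B:=a_{32m}$. For integers $z\ge a\ge B$ and $n\le m$, estimate (\ref{dev}) gives
\[
\P_z(Z_n\le a/2)\le16n/W(a)\le1/2 .
\]
Stopping at the first generation of size at least $a$, we get $\P_x(M_m\ge a)\le2\P_x(2Z_m>a)$. Summation over $a>B$ yields
\begin{equation}\label{top}
\E_x(M_m-B)^+\le4x .
\end{equation}

On $\{M_m<A\}$ we have
\[
U_m\le\min\Big(A,\ \frac1j\sum_kZ_k\1_{\{Z_k\le A\}}\Big).
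\]
If $j\le W(x)$, then $A=x$. Otherwise $W(A)\le2j$, and (\ref{green}) applies. In both cases the minimum has mean at most $4\e x$.

On $\{M_m\ge A\}$ we have
\[
U_m\le M_m\le A\1_{\{R^*\ge A\}}+\int_A^B\1_{\{R^*\ge a\}}\,da+(M_m-B)^+ .
\]
By (\ref{at}), $W(B)/W(A)\le64\e^\Lambda$. Therefore (\ref{exit}), Lemma~\ref{L.int}, and (\ref{top}) give
\[
\E_xU_m\le x\,(4\e+1+\Lambda+\log128+4)\le x\,(\Lambda+21).
\]

\emph{Lower bound.} If $m<2j$ or $m<W(x)$, then $\Lambda\le\log2$ and nothing has to be shown. Otherwise let $B:=a_m$ and $n:=m-j\ge m/2$. By (\ref{at}), $W(B)\le2m$ and $W(B)/W(A)\ge\e^\Lambda/2$. Since $R^*=R^*_{\le n}\vee R^*_{\ge n}$,
\[
\P_x(U_m\ge a)\ge\P_x(R^*\ge a)-\P_x(R^*_{\ge n}\ge a)-\P_x(U_m<a\le R^*_{\le n}).
\]
Integrate over $a\in[A,B]$. Lemma~\ref{L.int}, Lemma~\ref{L.late}, and Proposition~\ref{P.comp} bound the three terms, and we obtain
\[
\E_xU_m\ge x\,(\Lambda-\log4-48-160)\ge x\,(\Lambda-210).
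\]
This proves (\ref{main}). For $x=1$ we have $0\le\log(m/j)-\Lambda\le\log(1+1/(pj))$, which gives the remaining assertion.\hfill$\square$

\subsection{Proof of Theorem~\ref{T2}}

\textbf{(a)} By Lemma~\ref{L.K}, Proposition~\ref{P.exc}, and (\ref{cauchy}), the limit
\[
\gamma_\alpha:=\lim_{r\uparrow\infty}\big(\chi_\alpha(r)-\log r\big)
\]
exists, and
\begin{equation}\label{EM}
\E M_m=\log m+K+\gamma_\alpha+o(1).
\end{equation}
Proposition~\ref{P.sep} now gives (a).

\medskip\noindent\textbf{(b)} First note that (\ref{FVWb}) is available for all $\alpha\in[0,1]$. For $\alpha>0$ it is \cite[Theorem~1(b)]{FVW}. For $\alpha=0$ it holds with $\varphi_0(\eta)=1+\log(1/\eta)$, by (\ref{drop}), (\ref{J}), and Lemma~\ref{L.drop}(b) with $B=0$.

Fix $T\ge3$, and apply Proposition~\ref{P.sep} with $m=\lceil Tj\rceil$. In view of (\ref{EM}),
\[
\limsup_{j\uparrow\infty}\Big|\big(K+\gamma_\alpha+\log j-D(j)\big)-\big(\varphi_\alpha(1/T)-\log T\big)\Big|\le c\,T^{-1/4}.
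\]
By (\ref{cauchy}), the limit
\[
\kappa_\alpha:=\lim_{T\uparrow\infty}\big(\varphi_\alpha(1/T)-\log T\big)
\]
exists, and
\[
D(j)=\log j+K+\gamma_\alpha-\kappa_\alpha+o(1)\quad\text{as }j\uparrow\infty .
\]
The same inequality then shows that $|\varphi_\alpha(1/T)-\log T-\kappa_\alpha|\le cT^{-1/4}$. Inserting the expansions of $\E M_m$ and $D(j_m)$ into Proposition~\ref{P.sep} proves (b).

\medskip\noindent\textbf{(c)} The formula for $\varphi_0$ was just obtained, and it gives $\kappa_0=1$. By (\ref{chi0}), $\gamma_0=\lim_{r\uparrow\infty}\big(\int_0^r(1-\e^{-s})s^{-1}ds-\log r\big)$, which is Euler's constant.\hfill$\square$

\subsection{Proof of Theorem~\ref{T3}}\label{SS.T3}

Take $j=j_m$ as in the theorem, and indicate the offspring law by a superscript. Set
\[
F_m(\mu):=\E^\mu U_m-\log(m/j_m),\qquad\mu\in\mathcal C .
\]
The main step is to show that $F_m$ increases by a fixed amount when the far tail of a law of index one is replaced by a single, very large family size.

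\begin{lemma}[\textbf{A perturbation}]\label{L.pert}
Put $\delta:=(1-\eta)^2/400$. If $\mu$ satisfies \emph{(\ref{RV})} with $\alpha=0$, then there are $\mu_m\in\mathcal C$ with $\mu_m\to\mu$ and
\[
\liminf_{m\uparrow\infty}\big(F_m(\mu_m)-F_m(\mu)\big)\ge\delta .
\]
\end{lemma}

\begin{proof}
By (\ref{drop}), we have to compare the means of $\Delta:=\Delta^0_m$. Let $r:=1/4$, and define $B:=a_{m/r}$ and $q:=\P(\zeta\ge B)$ with respect to $\mu$. By (\ref{tail0}), $qm\to r$.

We first claim that
\begin{equation}\label{loss}
\limsup_{m\uparrow\infty}\E^\mu\{\Delta;\,M_m>B\}\le J(r,\eta)\le\tfrac14r^2(1-\eta)^2 .
\end{equation}
Indeed, $\Delta\le B+\Delta^B_m$. By Lemma~\ref{L.int} and the slow variation of $W$,
\[
B\,\P^\mu(M_m>B)\le2\int_{B/2}^B\P^\mu(R^*\ge a)\,da\to0 .
\]
If $\eta>0$, Lemma~\ref{L.drop}(b) now gives (\ref{loss}). If $\eta=0$, use $U^B_m\le(M_m-B)^+$, formula (\ref{chi0}), and Lemma~\ref{L.drop}(a) with $t=1$.

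Next keep $m$ fixed. Let $\E'$ refer to the offspring variable $\xi\wedge B$, whose mean is $1-q$. For an integer $N\ge2$, define a critical law $\nu_N$ as follows. Each individual has $\xi\wedge B$ children. Independently, with probability $q/N$, it is \emph{prolific} and has $N$ further children. The distance of $\nu_N$ from $\mu$ is at most $\P(\xi>B)+q$, which tends to zero as $m\uparrow\infty$, whatever $N$ is.

Let $\Omega_0$ be the event that generations $0,\dots,m-2$ contain no prolific individual. For $1\le k\le m-j$, let $\Omega_k$ be the event that they contain exactly one, and that it belongs to generation $k-1$. These events are disjoint. Under $\E'$ the first $m$ generations are bounded, so
\begin{equation}\label{none}
\lim_{N\uparrow\infty}\E^{\nu_N}\{\Delta;\,\Omega_0\}=\E'\Delta\ge\E^\mu\{\Delta;\,M_m\le B\}.
\end{equation}
The inequality holds because truncation does not alter $Z_0,\dots,Z_{m-1}$ on $\{M_m\le B\}$.

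Now let $k\ge1$. Consider the event that generation $k-1$ has exactly one prolific individual and the earlier generations have none. As $N\uparrow\infty$, its probability is asymptotic to $(q/N)(1-q)^{k-1}$, and on it $N\le Z_k\le N+B^k$. Given this event and $Z_k=z$, the mean of $\Delta\1_{\Omega_k}$ is at least
\[
\E'_z\Big\{\Big(1-\frac qN\Big)^{Z_0+\dots+Z_{m-1}}\ \frac{\big(S_0(j)-S_{m-j-k}(j)\big)^+}j\Big\}.
\]
Here $Z_l/N\to(1-q)^l$ in probability, by the law of large numbers. By Fatou's lemma, the last display divided by $N$ has lower limit at least
\[
\e^{-qm}(1-q)^j\big(1-(1-q)^{m-j-k}\big)\ge\e^{-qm}(1-q)^{m-k}\,q\,(m-j-k).
\]
Summing over $k$ and using (\ref{none}), we arrive at
\[
\liminf_{N\uparrow\infty}\E^{\nu_N}\Delta\ \ge\ \E^\mu\Delta-\E^\mu\{\Delta;\,M_m>B\}+\e^{-qm}(1-q)^m\,q^2\binom{m-j}2 .
\]
Choose $\mu_m:=\nu_N$ with $N$ so large that this bound holds up to an error $1/m$. By (\ref{loss}), the lower limit in the lemma is at least
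\[
r^2(1-\eta)^2\big(\tfrac12\e^{-2r}-\tfrac14\big)\ge\delta .\qedhere
\]
\end{proof}

A standard category argument \emph{completes the proof of Theorem}~\ref{T3}. It uses three observations.

First, $\mathcal C$ is a Baire space. By Scheff\'e's lemma, on the laws of mean one the total variation topology is induced by the norm $\sum_k(1+k)|\mu(k)|$. These laws form a complete space in that norm, and $\mathcal C$ is open in it.

Second, each $F_m$ is continuous. The point probabilities of $(Z_0,\dots,Z_{m-1})$ are continuous in $\mu$, and $0\le M_m(j)\le S_0(m)$ with $\E^\mu S_0(m)=m$ for all $\mu$. So the generalized dominated convergence theorem applies.

Third, the laws satisfying (\ref{RV}) with $\alpha=0$ are dense. Laws with finite support are dense, as one sees by adding to $\xi\wedge B$ an independent Bernoulli variable that restores the mean. For them $G(v)=O(v)$. Mix such a law with a small multiple of the critical law for which $\P(\xi>k)$ is proportional to $(k+2)^{-1}\log^{-2}(k+2)$. Since $G$ depends linearly on the law, the mixture has a slowly varying $G$.

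Now, every law for which $F_m$ converges belongs to one of the closed sets
\[
\mathcal E_n:=\big\{\mu\in\mathcal C:\ |F_m(\mu)-F_n(\mu)|\le\delta/3\ \text{ for all }m\ge n\big\}.
\]
Suppose that some $\mathcal E_n$ has non-empty interior. Pick a law $\mu$ with $\alpha=0$ in this interior, and take $\mu_m$ from Lemma~\ref{L.pert}. For large $m$ we have $\mu_m\in\mathcal E_n$, and therefore
\[
F_m(\mu_m)-F_m(\mu)\le2\delta/3+F_n(\mu_m)-F_n(\mu)\to2\delta/3 .
\]
This contradicts the lemma. Hence all the $\mathcal E_n$ are nowhere dense, and the theorem is proved.\hfill$\square$

\end{document}
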